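\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\m}{\mathfrak{m}}

\begin{document}

\title{On the multiple fibers of quasi-elliptic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every fiber of a quasi-elliptic surface has, up to its multiplicity, the Kodaira type of the corresponding fiber of the Jacobian surface. To do so, we realize arbitrary infinitesimal neighborhoods of the two fibers on a smooth genus one curve and its Jacobian, which may be taken in characteristic zero.
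\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We fix an algebraically closed field $k$ of characteristic $p>0$.

Fibrations in curves of genus one account for a large part of the classification of surfaces: every surface of Kodaira dimension one carries such a fibration, and so does every Enriques surface.
In characteristic $2$ and $3$, the general fiber may be a cuspidal rational curve, and the fibration is then called quasi-elliptic \cite{BM76}.

A genus one fibration $f\colon X\to C$ is usually studied in two stages.
First, one describes its Jacobian fibration $j\colon J\to C$, which has a section and hence a Weierstrass equation.
Second, one recovers $f$ as a torsor.
For this to give information on $X$, one has to know how the fibers change in the second stage.
Near a non-multiple fiber, the two fibrations are \'etale locally isomorphic.
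Near a multiple fiber, they only become isomorphic after a ramified base change, which in general does not preserve the fibers.

For elliptic fibrations, the problem was solved by Liu, Lorenzini, and Raynaud: if a fiber of $j$ has Kodaira type $T$, then the corresponding fiber of $f$ has type $mT$, where $m$ is its multiplicity \cite[Theorem 6.6]{LLR04}.
Their theorem assumes that the generic fiber is smooth.

Quasi-elliptic fibrations have been studied by other means; see \cite[Chapter 4]{CDL25} for an account.
Lang investigated their torsors in characteristic $3$ \cite{Lan79}, and Ito described the fibers in the presence of a section \cite{Ito92,Ito94}.
Ekedahl and Shepherd-Barron analyzed the simple and double fibers that can occur in characteristic $2$ \cite{ES04}.
For quasi-elliptic Enriques surfaces, Katsura and Sch\"utt found normal forms and computed the fibers by resolving these explicitly \cite{KS24}.
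To our knowledge, it has remained open whether the theorem of Liu, Lorenzini, and Raynaud holds for all quasi-elliptic fibrations.
We prove that it does, however wild the fiber is.

\begin{theorem}\label{thm main}
Let $f\colon X\to C$ be a relatively minimal quasi-elliptic fibration over $k$, and let $j\colon J\to C$ be its Jacobian fibration.
Let $c\in C$ be a closed point, and let $m\in\{1,p\}$ be the multiplicity of the fiber $X_c$.
If $J_c$ has type $T$, then $X_c$ has type $mT$.
\end{theorem}

\begin{remark}
The statement is local on $C$; see Theorem \ref{thm local}.
Our proof uses the elliptic case and does not give a new proof of it.
\end{remark}

\begin{remark}
The conclusion cannot be improved to an isomorphism of the reduced fibers.
In Example \ref{ex moduli}, the types are $2\mathrm{I}_0^*$ and $\mathrm{I}_0^*$, but the two quadruples of points on the central components are not projectively equivalent.
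\end{remark}

We do not compute the minimal model of any torsor in the proof.
Instead, we perturb $X$ and $J$ together, so that the generic fibers become smooth, the second stays the Jacobian of the first, and prescribed neighborhoods of the special fibers do not change.
The perturbation may also change the base ring.
For a scheme $Z$ over a discrete valuation ring $(R,\m)$, we write $Z_N=Z\otimes_R R/\m^N$.

\begin{theorem}\label{thm approx}
Let $(R,\m)$ be a complete discrete valuation ring with arbitrary residue field.
Let $X$ and $J$ be the minimal regular models over $R$ of a genus one curve, not necessarily smooth, and of its Jacobian.
For every $N\geq 1$, there is $M\geq N$ with the following property.

Let $(R',\m')$ be a complete discrete valuation ring with an isomorphism $R/\m^M\cong R'/\m'^M$.
Then there is a smooth genus one curve over the fraction field of $R'$ such that the minimal regular models $X'$ and $J'$ of this curve and of its Jacobian satisfy
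\[
X'_N\cong X_N \qquad\text{and}\qquad J'_N\cong J_N
\]
over $R'/\m'^N\cong R/\m^N$.
\end{theorem}

\begin{remark}
For $R=k[[t]]$, one can take $R'=R$ or $R'=W(k)[p^{1/M}]$.
Thus, every quasi-elliptic fiber occurs, to any given order, on a smooth curve in characteristic $p$ and on a smooth curve in characteristic zero.
Since imperfect residue fields are allowed, the theorem also applies at the codimension one points of the base of a higher dimensional fibration.
\end{remark}

The comparison of valued fields through truncations of their rings of integers goes back to Krasner and Deligne \cite{Del84}, and Chai and Yu applied it to N\'eron models of tori \cite{CY01}.
Local constancy of the reduction of smooth curves was studied by Schrettner \cite{Sch25}.
We use the approximation technique of Tougeron and Elkik \cite{Elk73}.
It requires smoothness only at the generic point of a solution.
So it suffices to construct a parameter space, smooth over $\zz$, for a genus one curve together with projective embeddings of the curve and of its Jacobian.
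The deformations of the special fibers play no role.

As an application, we reduce the classification of the configurations of fibers on quasi-elliptic surfaces to the case with a section.

\begin{theorem}\label{thm config}
Let $j\colon J\to C$ be a relatively minimal quasi-elliptic fibration with a section, and let $T_c$ be the type of $J_c$.
The configurations of fibers of the relatively minimal fibrations with Jacobian $j$ are exactly the collections $(m_cT_c)_{c\in C}$, where $m_c\in\{1,p\}$ and $m_c=1$ for all but finitely many $c$.
\end{theorem}

For instance, the lists in \cite{Ito92,Ito94} now give the configurations on all quasi-elliptic surfaces with rational Jacobian, including those of Kodaira dimension one.
The existence of torsors with prescribed local behavior belongs to Ogg--Shafarevich theory, see \cite{Lan79} and \cite[Chapter 4]{CDL25}, and we include a short proof for completeness.
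The new part of Theorem \ref{thm config} is the identification of the fibers.

\section{Preliminaries}

\subsection{Conventions}
The letter $R$ denotes a complete discrete valuation ring, with maximal ideal $\m$, fraction field $K$, and valuation $\ord$.
For a second such ring $R'$, we write $\m'$ and $K'$.
The special fiber of an $R$-scheme $Z$ is $Z_1$.

\subsection{Genus one curves}\label{sub curves}
A \emph{genus one curve} over a field $F$ is a regular, projective, geometrically integral curve $Y$ with $h^1(Y,\cO_Y)=1$.
Over a separable closure $F^s$, it is a Weierstrass cubic, whose smooth locus is isomorphic to $\Pic^0$.
Regularity is preserved and reflected by separable algebraic extensions.
Hence the regular compactification of $\Pic^0_{Y/F}$ is a genus one curve, which becomes isomorphic to $Y$ over $F^s$.
We call it the \emph{Jacobian} of $Y$.
If $Y$ is not smooth, then it is geometrically cuspidal, and $\Pic^0_{Y/F}$ is a form of $\Ga$.

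Conversely, let $E$ be a genus one curve with a rational point, let $G$ be its smooth locus with the usual group law, and let $P$ be a $G$-torsor.
The regular compactification $Y$ of $P$ becomes isomorphic to $E$ over $F^s$, so it is a genus one curve with smooth locus $P$.
The map $g\mapsto \cO_Y(gx-x)$ does not depend on $x\in P(F^s)$, and it identifies $G$ with $\Pic^0_{Y/F}$.
Thus, $E$ is the Jacobian of $Y$.
A rational point of a regular curve is a smooth point, so $Y(F)=P(F)$.

\subsection{Models and types}\label{sub models}
A \emph{model} of a projective curve over $K$ is a flat projective $R$-scheme with that generic fiber.
A genus one curve has a unique minimal regular model $X$.
Among regular models, it is characterized by the condition that $\omega_{X/R}$ has non-negative degree on every component of $X_1$; see \cite[\S\S~8.3 and 9.3]{Liu02}.

Assume that the residue field is algebraically closed.
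Write $X_1=mF$, where the multiplicities of the components of $F$ have no common factor.
Then $F$ is one of Kodaira's configurations
\[
\mathrm{I}_n,\quad \mathrm{II},\quad \mathrm{III},\quad \mathrm{IV},\quad \mathrm{I}_n^*,\quad \mathrm{IV}^*,\quad \mathrm{III}^*,\quad \mathrm{II}^*,
\]
whether or not the generic fiber is smooth \cite[Chapter 4]{CDL25}.
If $F$ is the configuration $T$, we say that $X_1$ has \emph{type} $mT$ and \emph{multiplicity} $m$.
The type depends only on the scheme $X_1$.
Every Kodaira configuration has a reduced component.
So, by Hensel's lemma, $m=1$ if and only if $X(K)\neq\emptyset$.

We will use the following result.

\begin{theorem}[{\cite[Theorem 6.6]{LLR04}}]\label{thm LLR}
Assume that the residue field of $R$ is algebraically closed.
Let $X$ and $J$ be the minimal regular models of a smooth genus one curve over $K$ and of its Jacobian.
If $J_1$ has type $T$, then $X_1$ has type $mT$, where $m$ is its multiplicity.
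\end{theorem}

\subsection{Quasi-elliptic fibrations}\label{sub qe}
A \emph{quasi-elliptic fibration} is a morphism from a smooth projective surface onto a smooth projective curve over $k$, whose generic fiber is a non-smooth genus one curve.
Its \emph{Jacobian fibration} is the relatively minimal fibration whose generic fiber is the Jacobian of this curve.
The curve of cusps has degree $p$ over the base \cite[\S~1]{BM76}.
Therefore, every fiber has multiplicity $1$ or $p$.

\subsection{The valuation topology}\label{sub top}
If $V$ is a $K$-scheme of finite type, the valuation defines a topology on $V(K)$, for which morphisms are continuous.
We need three standard facts.
\begin{itemize}
\item[(V1)] If $H$ is projective over $R$, then $H(R)=H(K)$, and the fibers of $H(R)\to H(R/\m^N)$ are open.
\item[(V2)] If $V$ is smooth over $K$ and $U\subset V$ is a dense open subscheme, then $U(K)$ is dense in $V(K)$. This follows from the implicit function theorem.
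\item[(V3)] (Newton's lemma.) Let $f_1,\dots,f_r\in R[x_1,\dots,x_n]$, and let $\delta$ be an $r\times r$ minor of their Jacobian matrix. Assume that $x\in R^n$ satisfies $\ord\delta(x)\leq h$ and $\ord f_i(x)\geq M>2h$ for all $i$. Then the $f_i$ have a common zero in $R^n$ that is congruent to $x$ modulo $\m^{M-h}$.
\end{itemize}

\subsection{Technical statements}

\begin{lemma}\label{lemma regular}
Let $X$ be the minimal regular model of a genus one curve over $K$, and let $X'$ be a model of a genus one curve over $K'$.
Assume that $X_2\cong X'_2$ over an isomorphism $R/\m^2\cong R'/\m'^2$.
Then $X'$ is regular and minimal.
\end{lemma}

\begin{proof}
Let $x'\in X'$ be a closed point.
It lies in the special fiber, so it corresponds to a closed point $x\in X$.
The image of $\m'^2$ lies in the square of the maximal ideal of $\cO_{X',x'}$.
Hence $X'$ and $X'_2$ have the same embedding dimension at $x'$.
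The same holds for $X$ and $X_2$ at $x$, so this embedding dimension is $2$.
By flatness, $\dim\cO_{X',x'}=2$.
Thus, $X'$ is regular at its closed points, and hence everywhere.

The restrictions of $\omega_{X/R}$ and $\omega_{X'/R'}$ to the special fibers are the dualizing sheaves of $X_1\cong X'_1$.
So they have the same degrees on corresponding components, and $X'$ is minimal.
\end{proof}

\begin{lemma}\label{lemma polarization}
Let $X$ be a regular model of a genus one curve, and let $L$ be a line bundle of positive degree on $X_K$.
Then there are $a\geq1$ and a closed immersion $X\subset\pp^e_R$ such that $\cO(1)|_{X_K}\cong L^{\otimes a}$.
\end{lemma}

\begin{proof}
Since $X$ is regular, $L$ is the restriction of $\cO_X(D)$ for some Cartier divisor $D$.
Write $X_1=\sum_{i=1}^r m_i\Gamma_i$.
Then $\sum m_i\,D\cdot\Gamma_i=\deg L$.
As $X_1$ is connected, the kernel of the symmetric matrix $(\Gamma_i\cdot\Gamma_l)$ is spanned by $(m_i)$ \cite[Theorem 9.1.23]{Liu02}.
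So its image in $\qq^r$ is the hyperplane $\sum m_ic_i=0$.
Therefore, there is a $\qq$-divisor $V$ supported on $X_1$ such that
\[
(D+V)\cdot\Gamma_i=\frac{\deg L}{m_1+\dots+m_r}>0\qquad\text{for all } i.
\]
Then $D+V$ is ample on $X_1$, hence on $X$, and a suitable multiple of it is very ample.
\end{proof}

In the next statement, we identify $H(K)$ with $H(R)$, and $H(K')$ with $H(R')$.

\begin{proposition}\label{prop newton}
Let $Q$ be a smooth $\zz$-scheme of finite type, and let $U\subset Q$ be an open subscheme that is dense in every fiber over $\Spec\zz$.
Let $\psi\colon Q\to H$ be a morphism to a projective $\zz$-scheme, and fix $q\in Q(K)$ and $N\geq1$.
Then there is $M\geq N$ such that, for every $R'$ and every isomorphism $R/\m^M\cong R'/\m'^M$, there is $q'\in U(K')$ for which $\psi(q)$ and $\psi(q')$ have the same image in $H(R/\m^N)=H(R'/\m'^N)$.
\end{proposition}

\begin{proof}
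We may assume that $Q$ is affine.
Taking the closure of the graph of $\psi$, we find a projective $\zz$-scheme $\overline Q$ that contains $Q$ as an open subscheme and to which $\psi$ extends.
The point $q$ extends to an $R$-point of an affine open subscheme
\[
\Spec\zz[x_1,\dots,x_n]/I\subset\overline Q.
\]
Let $x\in R^n$ be its coordinates.
Since $Q$ is smooth, the Jacobian criterion provides $f_1,\dots,f_r\in I$, an $r\times r$ minor $\delta$ of their Jacobian matrix, and $g\in\zz[x_1,\dots,x_n]$ such that
\[
gI\subset(f_1,\dots,f_r)\qquad\text{and}\qquad \delta(x)g(x)\neq0.
\]
After multiplying $g$ by a further polynomial, we may assume that the locus $g\neq0$ of our affine chart lies in $Q$.
Set $h=\ord(\delta(x)g(x))$.
We may increase $N$, so assume $N>h$, and set $M=N+h$.

Given $R/\m^M\cong R'/\m'^M$, let $y\in R'^n$ lift the class of $x$.
All our polynomials have integer coefficients.
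Hence $\ord f_i(y)\geq M>2h$, while $\ord\delta(y)\leq h$ and $\ord g(y)\leq h$.
By (V3), the $f_i$ have a common zero $y'\in R'^n$ with $y'\equiv y$ modulo $\m'^N$.
As $N>h$, we have $g(y')\neq0$.
So every element of $I$ vanishes at $y'$, and $y'$ defines an $R'$-point of $\overline Q$ whose generic point lies in $Q$.
It agrees with $q$ modulo the $N$-th power of the maximal ideal, and so do the images of the two points in $H$.

Thus, the set of points of $Q(K')$ that satisfy the required congruence in $H$ is non-empty.
It is open by (V1), so it meets $U(K')$ by (V2).
\end{proof}

\section{Examples}

In this section, $p=2$, and we work over $k(t)$.
We use equations of the shape
\begin{equation}\label{eq queen}
y^2=tx^4+bx^2+cx+d,\qquad c\neq0,
\end{equation}
which go back to Queen \cite{Que71}; see also \cite{KS24}.
The curve \eqref{eq queen} is a torsor under the subgroup $G\subset\Ga^2$ obtained by setting $d=0$.
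The substitution $u=c/x$, $v=cy/x^2$ identifies $G$ with the smooth locus of the Weierstrass cubic
\begin{equation}\label{eq weier}
v^2=u^3+bu^2+c^2t.
\end{equation}
The group laws agree, because the affine line has only one group law with a given origin.
The cubic is regular, since $t$ is not a square.
By \S~\ref{sub curves}, the equation \eqref{eq queen} defines a quasi-elliptic fibration $X\to\pp^1$ with Jacobian \eqref{eq weier}.
We consider the fibers $X_0$ and $J_0$ over $t=0$.

The first example shows a case of Theorem \ref{thm main} that cannot be decided by counting components.

\begin{example}\label{ex nine}
Fix $i\geq1$ and $\epsilon\in\{0,1\}$, and consider
\[
y^2=tx^4+\epsilon t^{2i+1}x^2+t^{3i+2}x+t^3.
\]
For $x\in k((t))$, the right hand side has valuation $\min\{1+4\ord x,3\}$, which is odd.
So there is no $k((t))$-point, and $X_0$ is a double fiber.
After rescaling, the Jacobian is $v^2=u^3+\epsilon tu^2+t^5$, independently of $i$.
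By Tate's algorithm, $J_0$ has type $\mathrm{I}_4^*$ for $\epsilon=1$ and type $\mathrm{II}^*$ for $\epsilon=0$; compare \cite{Ito94}.
Both configurations have nine components.
Theorem \ref{thm main} shows that, for every $i$, the fiber $X_0$ has type $2\mathrm{I}_4^*$ in the first case and $2\mathrm{II}^*$ in the second.
\end{example}

The second example is computed without Theorem \ref{thm main}.

\begin{example}\label{ex moduli}
Fix $\epsilon\in k$ with $\epsilon^3\neq0,1$, and consider
\[
y^2=tx^4+\epsilon t^3x^2+t^4x+t^3.
\]
After rescaling and translating, the Jacobian is $v^2=u^3+\epsilon^2t^2u+t^3$.
So $J_0$ has type $\mathrm{I}_0^*$, and the four outer components meet the central one at $\infty$ and at the roots of $\lambda^3+\epsilon^2\lambda+1$.

To compute $X_0$, define $w$ and $z$ by
\[
x^2=t(1+w),\qquad z=w+(y+\sqrt{\epsilon}\,t^2)(1+w)^2x^{-3}.
\]
Then $X$ is birational to the surface
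\[
Z=\{z^2=w^3+\epsilon x^2w+x^3,\ w\neq1\}\subset\mathbb{A}^3,
\]
fibered by $t=x^2/(1+w)$.
Its only singularity is a rational double point of type $D_4$ at the origin.
On the minimal resolution $\tilde Z$, the fiber $t=0$ has five components.
The central one has multiplicity $4$.
The others have multiplicity $2$, and they meet it at $\infty$ and at the roots of $\lambda^3+\epsilon\lambda+1$, where $\lambda=w/x$.

Since $X$ is relatively minimal, there is a birational morphism $\rho\colon\tilde Z\to X$.
We claim that it contracts none of the five components.
Let $\eta$ be a rational $2$-form that generates the canonical sheaf along the generic fiber.
Near $t=0$, the divisor $\dv(\eta)$ is a rational multiple of $\dv(t)$ on $X$, by minimality.
The same is true on $Z$, whose fiber is irreducible, and hence on the crepant resolution $\tilde Z$.
So the ramification divisor of $\rho$ is a multiple of $\dv(t)$ there, and $\rho$ contracts either all five components or none.
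The first case is impossible: the $(-2)$-curves lying over a smooth point have classes of the form $e_i-e_l$, with $e_i$ the total transforms of the exceptional curves, so they cannot form a diagram $D_4$.

By Zariski's main theorem, $\rho$ is an open immersion near $t=0$.
Thus, $X_0$ has type $2\mathrm{I}_0^*$, with the quadruple of points found above.
Suppose that the two quadruples are projectively equivalent.
The stabilizer of a quadruple acts transitively on it, so we may assume that the equivalence fixes $\infty$.
Comparing the two cubics, we see that it is the multiplication by a cube root of unity, and that $\epsilon^3=\epsilon^6$.
This was excluded, so $(X_0)_{\mathrm{red}}$ and $(J_0)_{\mathrm{red}}$ are not isomorphic.
\end{example}

\section{A family of curves and their Jacobians}\label{section family}

Fix positive integers $n$ and $d$.
In the Hilbert scheme of curves of degree $d$ and arithmetic genus one in $\pp^n_\zz$, let $S$ be the open subscheme of geometrically integral curves.
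Let $\pi\colon\cC\to S$ be the universal curve, and let $S^\circ\subset S$ be the open subscheme over which $\pi$ is smooth.

Every geometric fiber $Y$ of $\pi$ is abstractly isomorphic to a Weierstrass cubic.
In particular, $Y$ is a local complete intersection and $\omega_Y\cong\cO_Y$.
By duality,
\begin{equation}\label{eq vanishing}
H^1(Y,L)=0\qquad\text{for every line bundle $L$ of positive degree.}
\end{equation}

\begin{lemma}\label{lemma hilbert}
The scheme $S$ is smooth over $\zz$, and $S^\circ$ is dense in every fiber of $S\to\Spec\zz$.
\end{lemma}

\begin{proof}
Let $Y\subset\pp^n_F$ be a fiber of $\pi$ over an algebraically closed field $F$, and let $\mathcal N$ be its normal bundle.
The composition $\cO_Y(1)^{\oplus(n+1)}\to T_{\pp^n}|_Y\to\mathcal N$ is surjective on the smooth locus of $Y$.
So its cokernel has finite support, and \eqref{eq vanishing} gives $H^1(Y,\mathcal N)=0$.
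The obstructions to embedded deformations of a local complete intersection lie in this group \cite[\S~I.2]{Kol96}.
Hence $S$ is smooth over $\zz$ at $[Y]$.

The discriminant of the Weierstrass equation is a non-zero polynomial in every characteristic.
So $Y$ is the special fiber of a Weierstrass cubic $\mathcal Y$ over $F[[u]]$ with smooth generic fiber.
Write $\cO_Y(1)\cong\cO_Y(D)$, with $D$ supported in the smooth locus.
By Hensel's lemma, $D$ lifts to $\mathcal Y$.
By \eqref{eq vanishing}, the $n+1$ coordinate sections lift as well, and they embed $\mathcal Y$ in $\pp^n_{F[[u]]}$.
Therefore, $[Y]$ lies in the closure of $S^\circ_F$.
\end{proof}

The following construction is well known; compare \cite{ART05}.

\begin{lemma}\label{lemma jacobian}
There is a flat projective morphism $\varpi\colon\cW\to S$, with a section $o$ in its smooth locus, such that
\begin{itemize}
\item[(i)] $\cW$ and $\cC$ are isomorphic \'etale locally on $S$; and
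\item[(ii)] if $F$ is a field and $s\in S(F)$ is such that $\cC_s$ is regular, then $\cW_s$ is the Jacobian of $\cC_s$.
\end{itemize}
\end{lemma}

\begin{proof}
The smooth locus of $\pi$ surjects onto $S$.
So it has a section $\sigma$ over some \'etale cover $S'\to S$.
By \cite[II.2.7]{DR73}, the map $x\mapsto\cO(x-\sigma)$ identifies the smooth locus of $\cC_{S'}$ with $\Pic^0_{\cC_{S'}/S'}$, and the translations extend to automorphisms of $\cC_{S'}$.

Over $S'\times_SS'$, let $\sigma_1$ and $\sigma_2$ be the two pull-backs of $\sigma$, and let $\tau$ be the translation that takes $\sigma_1$ to $\sigma_2$.
It intertwines the two identifications of the smooth locus with $\Pic^0$.
Hence $\tau$ satisfies the cocycle condition on the smooth locus, and so everywhere, because this locus is schematically dense.
Thus, $\tau$ is a descent datum for the pair $(\cC_{S'},\sigma)$.
It is effective, since it preserves the relatively very ample divisor $3\sigma$.

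Let $(\cW,o)$ be the descended pair.
Then (i) holds, and the smooth locus of $\varpi$ is $\Pic^0_{\cC/S}$.
If $\cC_s$ is regular, then so is $\cW_s$, by (i).
So $\cW_s$ is the regular compactification of $\Pic^0_{\cC_s/F}$, which proves (ii).
\end{proof}

\section{Approximation by smooth curves}

\begin{proof}[Proof of Theorem \ref{thm approx}]
We may assume that $N\geq2$.
Embed $X_K$ in some $\pp^n_K$, and let $d$ be its degree.
With the notation of \S~\ref{section family}, we obtain $s\in S(K)$ with $\cC_s\cong X_K$.
By Lemma \ref{lemma jacobian}, we have $\cW_s\cong J_K$.

\medskip\noindent
{\bf Step 1:} {\it We embed the two models by line bundles that extend to the families.}

Apply Lemma \ref{lemma polarization} to $X$ with the line bundle $\cO_{\cC_s}(1)$, and to $J$ with the line bundle $\cO_{\cW_s}(o)$.
We get positive integers $a$ and $b$, and closed immersions
\[
X\subset\pp^e_R,\qquad J\subset\pp^{l}_R.
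\]
On the generic fibers, they are given by $e+1$ sections of $\cO_{\cC_s}(a)$ and by $l+1$ sections of $\cO_{\cW_s}(bo)$.

\medskip\noindent
{\bf Step 2:} {\it We construct a smooth parameter space for the two embeddings.}

By \eqref{eq vanishing}, the sheaves $\mathcal E=\pi_*\cO_\cC(a)$ and $\mathcal F=\varpi_*\cO_\cW(bo)$ are locally free, and their formation commutes with base change.
Consider the vector bundle over $S$ whose sections are those of
\[
\mathcal E^{\oplus(e+1)}\oplus\mathcal F^{\oplus(l+1)}.
\]
Its points consist of a point of $S$ and two tuples of sections on the corresponding fibers of $\pi$ and $\varpi$.
Let $Q$ be the locus where both tuples are free of base points and define closed immersions.
This locus is open, because $\pi$ and $\varpi$ are proper.
So $Q\to S$ is smooth.
By Lemma \ref{lemma hilbert}, the scheme $Q$ is smooth over $\zz$, and the preimage $U\subset Q$ of $S^\circ$ is dense in every fiber over $\Spec\zz$.

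Over $Q$, we have closed immersions $\cC_Q\subset\pp^e_Q$ and $\cW_Q\subset\pp^l_Q$.
They define a morphism
\[
\psi\colon Q\to H,
\]
where $H$ is the product of the Hilbert schemes of curves of arithmetic genus one and of degree $ad$ in $\pp^e_\zz$, respectively of degree $b$ in $\pp^l_\zz$.
The scheme $H$ is projective over $\zz$.
The sections of Step 1 define a point $q\in Q(K)$ over $s$.
As $X$ and $J$ are flat over $R$, the $R$-point of $H$ that extends $\psi(q)$ is $([X],[J])$.

\medskip\noindent
{\bf Step 3:} {\it We perturb the point $q$.}

Let $M$ be given by Proposition \ref{prop newton}, and fix an isomorphism $R/\m^M\cong R'/\m'^M$.
We obtain $q'\in U(K')$, lying over some $s'\in S^\circ(K')$.
The point $\psi(q')\in H(R')$ is a pair of closed subschemes
\[
X'\subset\pp^e_{R'},\qquad J'\subset\pp^l_{R'},
\]
which are flat over $R'$ and have generic fibers $\cC_{s'}$ and $\cW_{s'}$.
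The congruence between $\psi(q)$ and $\psi(q')$ means that $X'_N=X_N$ and $J'_N=J_N$.

The curve $\cC_{s'}$ is a smooth genus one curve, and $\cW_{s'}$ is its Jacobian by Lemma \ref{lemma jacobian}.
Since $N\geq2$, Lemma \ref{lemma regular} shows that $X'$ and $J'$ are the minimal regular models of these two curves.
\end{proof}

\begin{remark}
For large $N$, the approximation preserves the wildness of the fiber.
Indeed, $H^1(X,\cO_X)$ has rank one, and its reduction modulo $\m^N$ is $H^1(X_N,\cO_{X_N})$.
The same holds for $X'$.
So, if $\m^{N-1}$ kills the torsion of $H^1(X,\cO_X)$, then the torsion submodules of $H^1(X,\cO_X)$ and $H^1(X',\cO_{X'})$ have the same elementary divisors.
\end{remark}

\begin{theorem}\label{thm local}
Assume that the residue field of $R$ is algebraically closed.
Let $X$ and $J$ be the minimal regular models of a genus one curve over $K$, not necessarily smooth, and of its Jacobian.
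If $J_1$ has type $T$, then $X_1$ has type $mT$, where $m$ is its multiplicity.
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm approx} with $R'=R$.
The resulting models satisfy $X'_1\cong X_1$ and $J'_1\cong J_1$, and Theorem \ref{thm LLR} applies to them.
Since the type depends only on the special fiber, the statement follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
Let $R$ be the completion of $\cO_{C,c}$.
The base changes $X_R$ and $J_R$ are regular and minimal, and their special fibers are $X_c$ and $J_c$.
The formation of $\Pic^0$ commutes with field extensions, and $J_K$ is regular.
So $J_K$ is the Jacobian of $X_K$, and Theorem \ref{thm local} applies.
\end{proof}

\section{Configurations of fibers}

By a theorem of Russell \cite[Theorem 2.1]{Rus70}, every form of $\Ga$ over a field of characteristic $p$ is the kernel of a homomorphism $\Phi\colon\Ga^2\to\Ga$ of the shape
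\begin{equation}\label{eq russell}
\Phi(x,y)=A(x)-y^{p^n},\qquad A(x)=x+a_1x^p+\dots+a_rx^{p^r}.
\end{equation}
For every scalar $\gamma$, the curve $\Phi=\gamma$ is a torsor under this group.

\begin{lemma}\label{lemma local torsor}
Let $K=k((t))$, and let $G=\ker\Phi$ be the smooth locus of a non-smooth genus one curve over $K$.
Then $\Phi\colon K^2\to K$ is not surjective.
\end{lemma}

\begin{proof}
After composing with any automorphism of $\Ga^2$, we can write $\Phi=A(x)+B(y)$ with additive polynomials $A$ and $B$.
Neither of them is zero, since $G$ is smooth, connected, and not isomorphic to $\Ga$.
Choose the automorphism so that $\deg A+\deg B$ is minimal.
Let $\alpha x^{p^r}$ and $\beta y^{p^n}$ be the leading terms, where we may assume $n\leq r$.

The substitution $y\mapsto y+\mu x^{p^{r-n}}$ replaces $\alpha/\beta$ with $\alpha/\beta+\mu^{p^n}$.
By minimality, $\alpha/\beta$ is not a $p^n$-th power, and in particular $n\geq1$.
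Since $k$ is perfect, such a substitution can remove all the terms of the Laurent series $\alpha/\beta$ whose exponent is divisible by $p^n$.
So we may assume $\ord\alpha\not\equiv\ord\beta$ modulo $p^n$.
Then the progressions
\[
\Lambda_A=\ord\alpha+p^r\zz,\qquad \Lambda_B=\ord\beta+p^n\zz
\]
are disjoint.

There is a constant $h$ such that $\ord A(x)<-h$ implies $\ord A(x)\in\Lambda_A$, and $\ord B(y)<-h$ implies $\ord B(y)\in\Lambda_B$.
Hence every value of $\Phi$ of valuation less than $-h$ has its valuation in $\Lambda_A\cup\Lambda_B$.
If $\Phi$ is surjective, this forces $p^r=p^n=2$.
But then $G$ is an affine conic, and its regular compactification has genus zero, which is a contradiction.
\end{proof}

\begin{lemma}\label{lemma global torsor}
Let $C$ be a smooth projective curve over $k$, with function field $F$ and ring of ad\`eles $\mathbf{A}$.
Let $A\in F[x]$ be as in \eqref{eq russell}.
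Then $\mathbf{A}=F+A(\mathbf{A})$.
\end{lemma}

\begin{proof}
Choose an effective divisor $D=\sum d_c\,c$ such that $\ord_c(a_i)+(p^i-1)d_c\geq0$ for all $c\in C$ and $i\geq1$.
Let $\Omega\subset\mathbf{A}$ consist of the ad\`eles $(x_c)$ with $\ord_c(x_c)\geq d_c$ for all $c$.
Every monomial of $A$ preserves $\Omega$.
If $t_c$ is a uniformizer at $c$, then $t_c^{-d_c}A(t_c^{d_c}x)$ has integral coefficients and derivative $1$.
So $A(\Omega)=\Omega$, by Hensel's lemma.

The quotient $V=\mathbf{A}/(F+\Omega)=H^1(C,\cO_C(-D))$ is a finite dimensional $k$-vector space.
On it, $A$ induces the sum of the identity and of $p^i$-linear maps with $i\geq1$.
This is an \'etale endomorphism of the connected algebraic group $V$, so it is surjective.
Therefore, $\mathbf{A}=F+\Omega+A(\mathbf{A})=F+A(\mathbf{A})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm config}]
By Theorem \ref{thm main} and \S~\ref{sub qe}, every configuration is of the stated form.

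Conversely, fix a finite set $\Sigma\subset C$.
Let $F=k(C)$, and write the smooth locus of the generic fiber of $j$ as $\ker\Phi$, with $\Phi$ as in \eqref{eq russell}.
For $c\in\Sigma$, Lemma \ref{lemma local torsor} gives an element $\gamma_c$ of the completion $F_c$ that does not lie in $\Phi(F_c^2)$.
For $c\notin\Sigma$, set $\gamma_c=0$.
By Lemma \ref{lemma global torsor}, there is $\gamma\in F$ such that $\gamma-\gamma_c\in A(F_c)\subset\Phi(F_c^2)$ for all $c$.
So the torsor $\Phi=\gamma$ has an $F_c$-point exactly when $c\notin\Sigma$.

Let $f\colon X\to C$ be the relatively minimal fibration defined by this torsor.
Its Jacobian fibration is $j$ by \S~\ref{sub curves}, and its multiple fibers lie exactly over $\Sigma$ by \S~\ref{sub models}.
By Theorem \ref{thm main}, the fiber $X_c$ has type $pT_c$ for $c\in\Sigma$, and type $T_c$ otherwise.
\end{proof}

\end{document}
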